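\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newtheorem{exemplo}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Uniqueness of positive bound-states for semilinear Schrödinger equations and systems on convex domains of any dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ground-states of $M$ coupled semilinear Schrödinger equations with a common frequency are constant vectors times a positive solution of $\Delta u-\omega u+u^{2p+1}=0$. On a convex domain this solution is conjectured to be unique. For every bounded convex $\Omega\subset\R^N$ and every subcritical $p\le1$, we prove that at most one positive solution satisfies $\|u\|_\infty^{2p}<6\omega/(2-p(N-2))$. No symmetry, boundary smoothness or minimality is assumed. We deduce that, on each such domain, the conjecture holds for all frequencies at once when $p$ is small, and we apply this to the system. The proof extends each solution to two more variables and rests on an exact identity for a function of two points.
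\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex, with first Dirichlet eigenvalue $\lambda_1$. Standing waves of frequency $\omega>-\lambda_1$ for $M$ coupled Schrödinger equations on $\Omega$ correspond to solutions $U=(u_1,\dots,u_M)\in (H^1_0(\Omega))^M$ of
\begin{equation}\tag{M-NLS}\label{sys}
\Delta u_i-\omega u_i+\sum_{j=1}^Mk_{ij}|u_j|^{p+1}|u_i|^{p-1}u_i=0,\qquad i=1,\dots,M.
\end{equation}
Here $K=(k_{ij})$ is real and symmetric, and $0<p<2/(N-2)^+$. Nonzero solutions are called bound-states, and those of least action are called ground-states.

Correia \cite{Co} showed that, whatever the signs of the couplings, each ground-state is a constant vector times a ground-state of
\begin{equation}\label{eq}
\Delta u-\omega u+u^{2p+1}=0,\qquad u>0\text{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
On $\R^N$, Kwong's uniqueness theorem \cite{Kw} turns this into a classification. On a domain, the classification depends on knowing whether \eqref{eq} has only one solution. This fails on dumbbells \cite{D1}. For convex domains it is an old conjecture, which goes back to \cite{GNN,Ka,D1} in the case $\omega=0$.

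In the plane and for $\omega=0$, Lin \cite{Lin} proved that the ground-state is unique, and the conjecture itself was settled recently in \cite{CLPZZ,BCDT}. For $N\ge3$ and $\omega>0$, much less is available. Dancer \cite{D2} obtained uniqueness for large $\omega$ on domains with $N$ orthogonal symmetries. For fixed $\Omega$ \emph{and fixed} $\omega$, uniqueness for small $p$ follows by perturbation from the first eigenfunction \cite{DGP,GMS}. Gallo, Mosconi and Squassina \cite[Section 1.3]{GMS} raised the question of whether the threshold for $p$ can be taken independent of $\omega$, at least for ground-states. The logarithmic equation, which is the limit $p\to0$, $p\omega\to1$, has been treated on convex domains in \cite{Log1,Log2}. For recent progress on positive solutions of \eqref{sys}, see \cite{BHW,CLWY}.

The main obstacle is that a long convex domain carries very accurate approximate solutions with several peaks. A proof that applies to all positive solutions must detect the weak attraction between these peaks. Our first result does so without any asymptotic analysis.

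\begin{teo}\label{main}
Let $\omega>0$ and $p\le1$. If $u_1\ne u_2$ solve \eqref{eq} and $m_i=\|u_i\|_\infty^{2p}$, then
\begin{equation}\label{ineq}
\frac1{m_1}+\frac1{\sqrt{m_1m_2}}+\frac1{m_2}\le\frac{2-p(N-2)}{2\omega}.
\end{equation}
In particular, \eqref{eq} has at most one solution such that
\begin{equation}\label{amp}
\|u\|_\infty^{2p}<\frac{6\omega}{2-p(N-2)}.
\end{equation}
\end{teo}

Condition \eqref{amp} does not involve the domain, and it holds whenever $\|u\|_\infty^{2p}<3\omega$. To obtain unconditional statements it is therefore enough to estimate amplitudes.

Let $\omega_r$ be the first Dirichlet eigenvalue of a ball of radius $r$. For $\kappa\ge1$, we call $\Omega$ \emph{$(r,\kappa)$-thick} if each $x\in\Omega$ satisfies $|x-y|\le\kappa r$ for some ball $B(y,r)\subset\Omega$. Every bounded convex domain is thick, with $r$ its inradius and $\kappa=\operatorname{diam}\Omega/r$. For given $r$ and $\kappa$, the diameter may be arbitrarily large.

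\begin{teo}\label{unif}
There exists $c_N>0$, depending only on $N$, such that the following holds for every $r>0$ and $\omega\ge\omega_r$.
\begin{enumerate}
\item If $\Omega$ is $(r,\kappa)$-thick and $p\le c_N/\kappa$, then \eqref{eq} has exactly one solution.
\item If $\Omega$ contains a ball of radius $r$ and $p\le c_N$, then \eqref{eq} has exactly one solution whose action is at most $(4/3)^{1/p}$ times the least action.
\end{enumerate}
\end{teo}

\begin{teo}\label{allfreq}
For every bounded convex $\Omega\subset\R^N$ there exists $p_0>0$ such that, if $0<p<p_0$, then \eqref{eq} has exactly one solution for every $\omega>-\lambda_1$.
\end{teo}

Theorem \ref{allfreq} answers the question of \cite{GMS}, and it does so for all positive solutions. To state the consequences for the system, define
\[
F(\xi)=\sum_{i,j}k_{ij}\xi_i^{p+1}\xi_j^{p+1},\qquad \xi\in[0,\infty)^M,\quad |\xi|=1.
\]
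Let $F_{max}$ be the maximum of $F$ and $\mathcal X$ its set of maximizers.

\begin{cor}\label{system}
\begin{enumerate}
\item In the setting of theorem \ref{unif} or theorem \ref{allfreq}, let $u$ be the unique ground-state of \eqref{eq}. If $F_{max}>0$, the ground-states of \eqref{sys} are exactly the functions $F_{max}^{-1/(2p)}(c_1u,\dots,c_Mu)$ with $c_i\in\mathbb C$ and $(|c_1|,\dots,|c_M|)\in\mathcal X$.
\item Suppose that $k_{ij}>0$ for $i\ne j$ and that $K$ has a positive eigenvalue. There exists $p_1(K)>0$ such that, in the setting of theorem \ref{unif}(1) or theorem \ref{allfreq} and for $p<p_1(K)$, system \eqref{sys} has exactly one bound-state with all components positive.
\end{enumerate}
\end{cor}

\begin{nota}
We do not prove the conjecture for all subcritical exponents. In particular, the cubic equation in $\R^3$ is not settled here. Section 8 identifies the term that prevents this.
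\end{nota}

The proof of theorem \ref{main} has two steps.

\begin{center}\textbf{Step 1: A radial variable of dimension zero}\end{center}

In the variable $s=|z|^2/2$, the radial Laplacian of $\R^d$ is $2s\partial_s^2+d\,\partial_s$. We take $d=0$ and extend a solution $u(x)$ to a solution $w(x,s)$ which decreases in $s$. The function $\chi=-\partial_sw$ is then a \emph{positive} solution of the linearized equation on $\Omega\times\R^2$, regardless of the Morse index of $u$. That differentiation in $s$ raises the dimension by two is classical. It was used recently in \cite{CW} for radial solutions on the whole space.

\begin{center}\textbf{Step 2: A function of two points}\end{center}

From the extensions of two solutions we build a function $\Phi$ of two points, which satisfies an exact degenerate elliptic identity (proposition \ref{identity}). Convexity forces $\Phi$ to attain its minimum. If \eqref{ineq} fails, the identity then shows that the two solutions coincide. Two-point maximum principles come from the theory of concavity \cite{Ko}. The leading term of $\Phi$ is modelled on the quantity used by Andrews and Clutterbuck \cite{AC} for the first eigenfunction, and the idea of moving the two points at different speeds appears in Borell \cite{Bor}.

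\medskip
Section 2 collects notation and maximum principles. Section 3 constructs the extension, and section 4 proves theorem \ref{main}. Theorems \ref{unif} and \ref{allfreq} are proved in section 5 and corollary \ref{system} in section 6. We close with examples and comments.

\section{Preliminaries}

Set $q=2p+1$ and $f(t)=t^q-\omega t$. Since $p$ is subcritical, solutions of \eqref{eq} belong to $C^\infty(\Omega)\cap C(\overline\Omega)$. The action of a solution is a fixed multiple of $\int u^{2p+2}$. For $\omega>-\lambda_1$, the infimum
\[
S=\inf_{v\in H_0^1(\Omega)\setminus\{0\}}\frac{\int|\nabla v|^2+\omega v^2}{\|v\|_{2p+2}^2}
\]
is attained. Hence \eqref{eq} has a ground-state, for which $\int u^{2p+2}=S^{1+1/p}$. If $u$ and $\tilde u$ are nonnegative solutions, testing each equation with the other solution gives
\begin{equation}\label{order}
\int_\Omega u\tilde u\,(u^{2p}-\tilde u^{2p})=0.
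\end{equation}

\begin{lema}\label{lip}
Let $O\subset\R^d$ be open and convex. Suppose that $v\in C(\overline O)$ vanishes on $\partial O$ and that $v$ and $\Delta v$ are bounded. Then $\|\nabla v\|_\infty\le C_d(\|v\|_\infty+\|\Delta v\|_\infty)$.
\end{lema}
\begin{proof}
Put $A=\|v\|_\infty$ and $B=\|\Delta v\|_\infty$. Let $t$ be the distance to a supporting hyperplane. Comparing $\pm v$ with $(A+B/2)t-Bt^2/2$ on $O\cap\{t<1\}$ gives $|v|\le(A+B)\operatorname{dist}(\cdot,\partial O)$. The interior gradient estimate concludes the proof.
\end{proof}

From here to the end of section 4, we assume $\omega>0$ and write
\[
D=\Omega\times\R^2,\qquad X=(x,z)\in D,\qquad s=|z|^2/2.
\]
A function which is radial in $z$ is also regarded as a function of $(x,s)$. For such functions,
\[
\Delta=\Delta_x+2s\partial_s^2+2\partial_s,\qquad\text{and we set}\qquad \A=-\Delta_x-2s\partial_s^2+\omega.
\]
If $v\in C^2(D)$ is radial in $z$, then $2s\partial_s^2v\to0$ as $z\to0$. Thus $\A v$ extends continuously to $z=0$, where it equals $-\Delta_xv+\omega v$. We write $X\to\infty_D$ when $X$ leaves every compact subset of $D$.

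\begin{lema}\label{mp}
Let $v\in C^2(D)\cap C(\overline D)$ be radial in $z$. If $\A v\ge0$ and $v\ge-C(1+s)$ in $D$, and $v\ge0$ on $\partial D$, then $v\ge0$.
\end{lema}
\begin{proof}
The function $\phi=4\omega^{-2}+s^2$ satisfies $\A\phi\ge0$. If $v+\varepsilon\phi$ were negative somewhere, it would have a negative minimum in $D$. At that point $\A(v+\varepsilon\phi)<0$, which is impossible. Now let $\varepsilon\to0$.
\end{proof}

We denote by $R$ the Dirichlet Green operator of $-\Delta+\omega$ on $D$. Its kernel is positive and symmetric. It maps bounded functions to bounded functions that are continuous on $\overline D$ and vanish on $\partial D$, and it preserves radial symmetry in $z$.

We also need the following form of the strong maximum principle.

\begin{lema}[Bony \cite{Bo}]\label{bony}
Let $Z_0,\dots,Z_n$ be smooth vector fields on an open set, and let $\Phi$ be a smooth function with $(Z_1^2+\dots+Z_n^2+Z_0)\Phi\le0$. An integral curve of one of $Z_1,\dots,Z_n$ which meets the set of global minimum points of $\Phi$ is contained in that set.
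\end{lema}

\section{The extension of a bound-state}

\begin{prop}\label{ext}
Let $u$ solve \eqref{eq} and put $m=\|u\|_\infty^{2p}$. There exist functions $w,\chi\in C^\infty(D)$, radial in $z$ and Lipschitz on $\overline D$, such that $w(x,0)=u(x)$, $\chi=-\partial_sw$, and
\begin{gather}
-\Delta w=f(w)+2\chi,\qquad -\Delta\chi=f'(w)\chi,\label{wchi}\\
0<w\le u,\qquad 0<\chi\le pm\,w\label{bounds}
\end{gather}
in $D$. Moreover, $w(X)\to0$ as $X\to\infty_D$.
\end{prop}

\begin{proof}
\emph{Step 1: iteration.} Let $c=pm$, $w_0=ue^{-cs}$ and $\chi_0=cw_0$. Define
\[
\chi_{n+1}=R(qw_n^{2p}\chi_n),\qquad w_{n+1}(x,s)=u(x)-\int_0^s\chi_{n+1}(x,s')\,ds'.
\]
We claim that these functions are smooth in $D$, continuous on $\overline D$, and satisfy
\begin{equation}\label{ind}
w_0\le w_n\le u,\qquad \A w_n\le w_n^q,\qquad 0<\chi_n\le cw_n.
\end{equation}
For $n=0$, the middle inequality reads $u^{2p}(1-e^{-2pcs})\le2c^2s$, which holds by the choice of $c$.

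Assume the claim for $n$. Then $\chi_{n+1}$ is smooth, positive and bounded. The formula $w_{n+1}=u-|z|^2\int_0^1t\chi_{n+1}(x,tz)\,dt$ shows that $w_{n+1}$ is smooth, and that $-Cs\le w_{n+1}\le u$. The function $\A w_{n+1}-w_n^q$ vanishes at $s=0$ by \eqref{eq}, and its $s$-derivative is
\[
-(-\Delta+\omega)\chi_{n+1}+qw_n^{2p}\chi_n=0.
\]
Hence $\A w_{n+1}=w_n^q\ge\A w_n$. Lemma \ref{mp} gives $w_{n+1}\ge w_n$, and so $\A w_{n+1}\le w_{n+1}^q$.

The equation for $w_{n+1}$ can also be written as $(-\Delta+\omega)w_{n+1}=w_n^q+2\chi_{n+1}$. Therefore
\begin{align*}
(-\Delta+\omega+2c)(cw_{n+1}-\chi_{n+1})&=cw_n^q+2c^2w_{n+1}-qw_n^{2p}\chi_n\\
&\ge2c\,(cw_{n+1}-pw_n^q)\ge0.
\end{align*}
Since $cw_{n+1}-\chi_{n+1}$ is bounded and vanishes on $\partial D$, it is nonnegative. This proves \eqref{ind}.

By lemma \ref{lip}, the functions $w_n$ and $\chi_n$ are uniformly Lipschitz. Thus $w_n$ increases to a limit $w$ and, along a subsequence, $\chi_n\to\chi$, both locally uniformly. The limits satisfy $w=u-\int_0^s\chi$ and solve \eqref{wchi} in the sense of distributions. Since $w\ge w_0>0$, they are smooth. All of \eqref{bounds} follows, except for the strict positivity of $\chi$.

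\emph{Step 2: $\chi>0$.} If this fails, the strong maximum principle gives $\chi\equiv0$, that is, $w_n\to u$.

Fix $\theta\in(1/q,1)$ and $\varphi\in C_c^\infty(\R^2)\setminus\{0\}$. The quadratic form of $-\Delta+\omega-\theta qu^{2p}$ is negative at $u(x)\varphi(\varepsilon z)$ for small $\varepsilon$. So this operator has a negative first Dirichlet eigenvalue on some smooth domain $O\Subset D$. Let $\zeta>0$ be the first eigenfunction, extended by zero. The maximum principle in $O$ gives $\zeta\le\theta qR(u^{2p}\zeta)$.

Put $I_n=\int_D\chi_nu^{2p}\zeta>0$. For large $n$ we have $w_n^{2p}\ge\theta u^{2p}$ on $O$, and hence
\[
I_{n+1}=\int_Dqw_n^{2p}\chi_n\,R(u^{2p}\zeta)\ge\frac1\theta\int_Dw_n^{2p}\chi_n\zeta\ge I_n.
\]
On the other hand, $I_n\to0$, because $\int_0^{s}\chi_n\,ds'=u-w_n\to0$. This is a contradiction.

\emph{Step 3: decay.} As $s\to\infty$, $w$ decreases uniformly to a Lipschitz function $u_\infty(x)$ with $0\le u_\infty<u$ in $\Omega$. Also $\chi=|\nabla_zw|/|z|\to0$. Translating the first equation of \eqref{wchi} to infinity in $z$ gives $-\Delta u_\infty=f(u_\infty)$. By \eqref{order}, $u_\infty=0$. Together with $w\le u$, this proves the last assertion.
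\end{proof}

The next lemma carries the geometric information in the proof. Let $\psi\in H^1_0(\Omega)\cap C(\overline\Omega)$ solve $-\Delta\psi=1$.

\begin{lema}\label{star}
There exists $C$ such that, for all $y\in\Omega$ and $X\in D$,
\[
(x-y)\cdot\nabla_xw\le C\psi(x)\sqrt{1+s}+2s\chi.
\]
\end{lema}
\begin{proof}
Let $0<\lambda<1$. By convexity, $w^\lambda(x,s)=w(y+\lambda(x-y),\lambda^2s)$ is defined and positive on $\overline D$. Since $\A w=w^q$,
\[
\A w^\lambda=\lambda^2(w^\lambda)^q+\omega(1-\lambda^2)w^\lambda .
\]
As $w$ is bounded and Lipschitz, we get $\A(w-w^\lambda)\le C(1-\lambda)\sqrt{1+s}$, with $C$ independent of $y$ and $\lambda$. Since $\sqrt{1+s}$ is concave, $\A(\psi\sqrt{1+s})\ge\sqrt{1+s}$. Lemma \ref{mp} yields
\[
w-w^\lambda\le C(1-\lambda)\psi\sqrt{1+s}.
\]
Divide by $1-\lambda$ and let $\lambda\to1$.
\end{proof}

We now attach to $u$ the following objects on $D$, with all gradients taken in $\R^{N+2}$:
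\[
T=\frac w\chi,\qquad \sigma=\sqrt T,\qquad \rho=Tw^{2p},\qquad \Gamma=-\frac{\nabla w}{\chi},\qquad a=\frac\Gamma\sigma,\qquad b=-\sigma\frac{\nabla\chi}{\chi},
\]
and the operator $L=\Delta+2\chi^{-1}\nabla\chi\cdot\nabla$. The last two components of $\Gamma$ are equal to $z$. By \eqref{bounds},
\begin{equation}\label{Tlow}
T\ge\frac1{pm}.
\end{equation}

\begin{lema}\label{onepoint}
We have
\begin{gather}
TL\Gamma=TLX=-2\sigma b,\qquad LT=2p\rho-2,\label{id1}\\
\dv\Gamma=a\cdot b+\rho-\omega\sigma^2+2,\qquad \nabla\sigma=\tfrac12(b-a).\label{id2}
\end{gather}
Furthermore, the function $\Lambda=(8/\omega+s)/\chi$ satisfies $\Lambda\to+\infty$ and $TL\Lambda\to-\infty$ as $X\to\infty_D$.
\end{lema}
\begin{proof}
By \eqref{wchi}, $L(\phi/\chi)=(\Delta\phi+f'(w)\phi)/\chi$ for every smooth $\phi$, and
\[
(\Delta+f'(w))\nabla w=-2\nabla\chi,\qquad (\Delta+f'(w))w=2pw^q-2\chi .
\]
Since $LX=2\nabla\chi/\chi$, this gives \eqref{id1}. The formulas \eqref{id2} follow from
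\[
\dv\Gamma=-\frac{\Delta w}{\chi}+\frac{\nabla w\cdot\nabla\chi}{\chi^2},\qquad \nabla T=\sigma(b-a).
\]
Next, $\Lambda\ge8/(\omega pm\,w)\to\infty$. Outside a compact set we have $f'(w)\le-\omega/2$, and there
\[
L\Lambda=\frac{2+f'(w)(8/\omega+s)}{\chi}\le-\frac\omega4\Lambda .
\]
The last claim now follows from \eqref{Tlow}.
\end{proof}

\section{Proof of theorem \ref{main}}

Let $u_1$ and $u_2$ solve \eqref{eq}. We work on $D\times D$, with variables $(X_1,X_2)$. An index $i$ means that the object is built from $u_i$ and is evaluated at, or acts on, $X_i$. Differences are denoted by
\[
[H]=H_1(X_1)-H_2(X_2).
\]
Define
\begin{gather*}
\Phi=[X]\cdot[\Gamma]-\frac12\big|[X]\big|^2-\frac1p[\sigma]^2,\\
\G=T_1L_1+T_2L_2+2\sigma_1\sigma_2\,\nabla_{X_1}\cdot\nabla_{X_2}.
\end{gather*}
Up to a first order operator, $\G$ is the sum of the squares of the vector fields
\[
Z_j=\sigma_1\frac{\partial}{\partial X_{1,j}}+\sigma_2\frac{\partial}{\partial X_{2,j}},\qquad j=1,\dots,N+2.
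\]
In particular, $\G\Psi\ge0$ at any local minimum of a smooth function $\Psi$.

\begin{prop}\label{identity}
On $D\times D$,
\begin{equation}\label{key}
\begin{split}
\G\Phi={}&-\frac{\sigma_1\sigma_2}{2}\left(\big|[a+b]\big|^2+\frac{1-p}{p}\big|[b-a]\big|^2\right)\\
&+\left(\frac{2-p(N-2)}{p}-2\omega(\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2)\right)[\sigma]^2 .
\end{split}
\end{equation}
\end{prop}
\begin{proof}
Since $\G[H]=[TLH]$ and $Z_j[H]=[\sigma\partial_jH]$, we have the product rule
\begin{equation}\label{prod}
\G\big([H][J]\big)=[H][TLJ]+[J][TLH]+2[\sigma\nabla H]\cdot[\sigma\nabla J].
\end{equation}
Expanding the brackets shows that, for any vectors $\alpha_i$ and $\beta_i$,
\begin{equation}\label{alg}
[\sigma\alpha]\cdot[\sigma\beta]-[\sigma][\sigma\,\alpha\cdot\beta]=\sigma_1\sigma_2\,[\alpha]\cdot[\beta].
\end{equation}

Apply \eqref{prod} componentwise to $\Phi_0=[X]\cdot[\Gamma]-\frac12|[X]|^2$. Because $L\Gamma=LX$, the two terms containing the factor $[X]$ cancel. Using \eqref{id1}, \eqref{id2} and \eqref{alg}, we find
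\begin{align*}
\G\Phi_0&=-2[\sigma a]\cdot[\sigma b]+2[\sigma][\sigma\dv\Gamma]-(N+2)[\sigma]^2\\
&=-2\sigma_1\sigma_2[a]\cdot[b]+2[\sigma][\sigma\rho]-2\omega[\sigma][\sigma^3]+(2-N)[\sigma]^2 .
\end{align*}
From $LT=2p\rho-2$ we obtain $TL\sigma=\sigma(p\rho-1-|\nabla\sigma|^2)$. In the same way as above,
\begin{align*}
\G\big([\sigma]^2\big)&=2[\sigma]\big[\sigma(p\rho-1-|\nabla\sigma|^2)\big]+2\big|[\sigma\nabla\sigma]\big|^2\\
&=2p[\sigma][\sigma\rho]-2[\sigma]^2+\tfrac12\sigma_1\sigma_2\big|[b-a]\big|^2 .
\end{align*}
In $\G\Phi=\G\Phi_0-p^{-1}\G([\sigma]^2)$, the terms containing $\rho$ cancel. It remains to use $4[a]\cdot[b]=|[a+b]|^2-|[b-a]|^2$.
\end{proof}

Suppose now that $p\le1$ and that \eqref{ineq} is false. We show that $u_1=u_2$. By \eqref{Tlow}, the coefficient of $[\sigma]^2$ in \eqref{key} is strictly negative. Therefore
\begin{equation}\label{sign}
\G\Phi\le0,\qquad\text{and}\qquad [\sigma]=0,\ \ [a+b]=0\ \ \text{wherever }\G\Phi=0.
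\end{equation}

\medskip
\noindent\emph{Step 1: $\Phi$ attains its minimum.} The $z$-components contribute $\frac12|z_1-z_2|^2\ge0$ to $\Phi_0$, and $[\sigma]^2\le T_1+T_2$. Apply lemma \ref{star} to $w_1$ with $y=x_2$, and to $w_2$ with $y=x_1$. This gives
\[
\Phi\ge-\frac12(\operatorname{diam}\Omega)^2-\eta_1\Lambda_1-\eta_2\Lambda_2,\qquad
\eta=\frac{C\psi\sqrt{1+s}+2s\chi+w/p}{8/\omega+s}.
\]
By proposition \ref{ext}, $\eta_i\to0$ as $X_i\to\infty_D$. Hence, for each $\varepsilon>0$, we have $\eta_i\Lambda_i\le\frac\varepsilon2\Lambda_i+C_\varepsilon$. The function $\Phi+\varepsilon(\Lambda_1+\Lambda_2)$ therefore has compact sublevel sets, and it attains its minimum at some $P_\varepsilon\in D\times D$.

By \eqref{sign}, the point $P_\varepsilon$ lies in
\[
\{T_1L_1\Lambda_1+T_2L_2\Lambda_2\ge0\}.
\]
This set does not depend on $\varepsilon$, and it is compact by lemma \ref{onepoint}. So $P_\varepsilon\to P\in D\times D$ along a sequence $\varepsilon\to0$. Since $\Phi(P_\varepsilon)\le\Phi+\varepsilon(\Lambda_1+\Lambda_2)$ everywhere, $P$ is a global minimum point of $\Phi$.

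\medskip
\noindent\emph{Step 2: propagation.} Let $\mathcal M$ be the set of global minimum points. On $\mathcal M$ we have $\G\Phi\ge0$, so \eqref{sign} gives $\sigma_1=\sigma_2$ and $[a+b]=0$ there. By lemma \ref{bony}, $\mathcal M$ is invariant under the flow of each $Z_j$. On $\mathcal M$, this flow moves both points in the $j$-th coordinate direction with the same positive speed.

Write $P=(X^0,X^0+e)$. Any two points of the open convex set $D'=D\cap(D-e)$ can be joined inside $D'$ by finitely many segments parallel to the axes. Therefore
\[
(X,X+e)\in\mathcal M\qquad\text{for all }X\in D'.
\]

\medskip
\noindent\emph{Step 3: conclusion.} We now have $\sigma_1(X)=\sigma_2(X+e)$ on $D'$. Differentiating and using \eqref{id2} gives $[b-a]=0$ at the points $(X,X+e)$. Thus $[a]=[b]=0$ and $[\Gamma]=0$ at these points. The last two components of $[\Gamma]=0$ show that $e=(e',0)$ with $e'\in\R^N$.

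After translation by $e$, the operators $L_1,L_2$ agree on $D'$, and so do the functions $T_1,T_2$. By \eqref{id1}, $[\rho]=0$, and hence $[w]=0$. In particular,
\[
u_1(x)=u_2(x+e')\qquad\text{for }x\in\Omega\cap(\Omega-e').
\]
If $e'\ne0$, move $x$ in the direction $e'$ until $x+e'$ reaches $\partial\Omega$. The point $x$ is then still in $\Omega$, and $u_1(x)=0$, which is absurd. So $e'=0$ and $u_1=u_2$.

Finally, \eqref{ineq} is false when both solutions satisfy \eqref{amp}. This proves the second assertion. \qed

\section{Amplitude estimates: proof of theorems \ref{unif} and \ref{allfreq}}

Write $\omega_r=j^2/r^2$, where $j>1$ depends only on $N$. We take $c_N\le1/N$, so that all the exponents considered are subcritical and smaller than $1$.

Let $u$ solve \eqref{eq}, let $x_0$ be a maximum point of $u$, and put $m=u(x_0)^{2p}$. On a convex domain $\tilde\Omega$, the function $v(x)=u(x_0+x/\sqrt m)/u(x_0)$ satisfies
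\begin{equation}\label{resc}
-\Delta v=(v^{2p}-\omega/m)\,v,\qquad 0<v\le1=v(0).
\end{equation}
If $|\omega|\le m/3$, lemma \ref{lip} provides $\delta\in(0,1)$, depending only on $N$, such that
\begin{equation}\label{ball}
B(0,\delta)\subset\tilde\Omega,\qquad v\ge1/2\ \text{ on }B(0,\delta).
\end{equation}

\begin{lema}\label{apriori}
Suppose that $\Omega$ is $(r,\kappa)$-thick, $\omega>-\lambda_1$ and $p\le c_N/\kappa$, with $c_N$ small enough. Then every solution of \eqref{eq} satisfies $m<3\max\{\omega,\omega_r\}$.
\end{lema}
\begin{proof}
Suppose not. Since $\lambda_1\le\omega_r$, we have $|\omega|\le m/3$, so \eqref{ball} holds. The domain $\tilde\Omega$ contains a ball of radius $r\sqrt m\ge\sqrt3j$ whose centre has norm at most $\kappa r\sqrt m$. Contracting this ball towards the origin, we find
\[
B(y,\sqrt3j)\subset\tilde\Omega,\qquad |y|\le\sqrt3j\kappa .
\]
By convexity, $\tilde\Omega$ also contains the $\delta$-neighbourhood of the segment $[0,y]$.

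The potential in \eqref{resc} is bounded by $4/3$. Harnack's inequality, applied along a chain of at most $C\kappa$ balls, gives $v\ge e^{-C_N\kappa}$ on $B=B(y,\sqrt2j)$. If $2c_NC_N\le1/10$, then
\[
v^{2p}-\frac\omega m\ge\frac9{10}-\frac13>\frac12\qquad\text{on }B.
\]
The first Dirichlet eigenvalue of $B$ is $1/2$. Testing \eqref{resc} with the first eigenfunction of $B$ gives a contradiction.
\end{proof}

\noindent\emph{Proof of theorem \ref{unif}.} A ground-state exists, and by theorem \ref{main} at most one solution has $m<3\omega$. The first part thus follows from lemma \ref{apriori}.

For the second part, note that $\Omega$ contains a ball $B$ of radius $j/\sqrt\omega\le r$, whose first eigenvalue is $\omega$. Using its first eigenfunction and Hölder's inequality, we get $S\le2\omega|B|^{p/(p+1)}$. Hence
\[
S^{1+1/p}\le C\,2^{1/p}\omega^{1+1/p-N/2}.
\]
On the other hand, if a solution has $m\ge3\omega$, then \eqref{ball} gives
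\[
\int_\Omega u^{2p+2}=m^{1+1/p-N/2}\int_{\tilde\Omega}v^{2p+2}\ge C^{-1}3^{1/p}\omega^{1+1/p-N/2}.
\]
Here $C$ depends only on $N$. The action of such a solution is at least $C^{-2}(3/2)^{1/p}$ times the least action. This factor exceeds $(4/3)^{1/p}$ if $c_N$ is small. So every solution in the stated range of actions has $m<3\omega$, and theorem \ref{main} applies. \qed

\medskip
\noindent\emph{Proof of theorem \ref{allfreq}.} Fix $r$ and $\kappa$ such that $\Omega$ is $(r,\kappa)$-thick. Theorem \ref{unif} covers all $\omega\ge\omega_r$. For the remaining bounded range, we use the perturbation argument of \cite{Lin,DGP}.

Suppose that $p_n\to0$, that $\omega_n\in(-\lambda_1,\omega_r]$, and that the corresponding problem has two distinct solutions $u_n,\tilde u_n$. By lemmas \ref{apriori} and \ref{lip}, we may assume that
\[
\omega_n\to\bar\omega,\qquad \|u_n\|_\infty^{2p_n}\to\bar m,\qquad u_n/\|u_n\|_\infty\to\phi\ \text{ uniformly}.
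\]
The limit $\phi$ is nonnegative and nonzero, vanishes on $\partial\Omega$, and solves $-\Delta\phi=(\bar m-\bar\omega)\phi$. Hence $\phi>0$ and $\bar m=\bar\omega+\lambda_1$. It follows that $u_n^{2p_n}\to\bar\omega+\lambda_1$ pointwise and boundedly. The same holds for $\tilde u_n$.

The difference $u_n-\tilde u_n$ is in the kernel of $-\Delta+\omega_n-V_n$, where $V_n$ lies between $(2p_n+1)u_n^{2p_n}$ and $(2p_n+1)\tilde u_n^{2p_n}$. By \eqref{order}, this difference changes sign. So the second Dirichlet eigenvalue of the operator is nonpositive. But $V_n-\omega_n\to\lambda_1$ pointwise and boundedly, so this eigenvalue tends to $\lambda_2(\Omega)-\lambda_1>0$, a contradiction. \qed

\section{System (M-NLS): proof of corollary \ref{system}}

The first part is Correia's characterization \cite[Theorem 1]{Co} combined with uniqueness of the scalar ground-state. We recall the argument, to make clear that it needs no smoothness of $\partial\Omega$. Set
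\[
I(U)=\int|\nabla U|^2+\omega|U|^2,\qquad J(U)=\sum_{i,j}k_{ij}\int|u_i|^{p+1}|u_j|^{p+1}.
\]
A bound-state satisfies $I(U)=J(U)$, and its action is a fixed multiple of this number. Moreover,
\[
I(U)\ge\int\big|\nabla|U|\big|^2+\omega|U|^2\ge S\,\big\||U|\big\|_{2p+2}^2,\qquad J(U)\le F_{max}\int|U|^{2p+2}.
\]
Thus $I(U)\ge S^{1+1/p}F_{max}^{-1/p}$. Equality holds exactly when $|U|=F_{max}^{-1/(2p)}u$ and $U/|U|$ is a constant vector whose moduli form an element of $\mathcal X$. By the Lagrange multiplier rule, all these functions are bound-states.

For the second part we compare components, in the spirit of \cite{WY}. As $p\to0$, $F_{max}$ tends to the largest eigenvalue of $K$, and any choice of $\xi\in\mathcal X$ tends to the positive unit Perron eigenvector. So, for small $p$, the vector $\xi$ is positive, and the numbers
\[
\beta_{ij}=k_{ij}\xi_i^{p-1}\xi_j^{p+1}/F_{max}
\]
satisfy $\sum_j\beta_{ij}=1$ and $\beta:=\min_{i\ne j}\beta_{ij}>p$.

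Let $U$ be a bound-state with positive components, and put $v_i=F_{max}^{1/(2p)}u_i/\xi_i$. Then
\[
-\Delta v_i+\omega v_i=v_i^p\Big(v_i^{p+1}+\sum_{j\ne i}\beta_{ij}(v_j^{p+1}-v_i^{p+1})\Big).
\]
Let $\overline v=\max_iv_i$, $\underline v=\min_iv_i$ and $E=\overline v^{p+1}-\underline v^{p+1}$. By Kato's inequality,
\[
(-\Delta+\omega)\overline v\le\overline v^p(\overline v^{p+1}-\beta E),\qquad (-\Delta+\omega)\underline v\ge\underline v^p(\underline v^{p+1}+\beta E).
\]
Test the first inequality with $\underline v$ and the second with $\overline v$, and subtract. With $\overline v/\underline v=e^\vartheta$, we obtain
\[
0\le\int_\Omega(\overline v\,\underline v)^{p+1}\big((1-\beta)\sinh p\vartheta-\beta\sinh\vartheta\big)\le(p-\beta)\int_\Omega(\overline v\,\underline v)^{p+1}\sinh\vartheta .
\]
Hence $\vartheta\equiv0$, and all the $v_i$ coincide with the unique solution of \eqref{eq}. Existence follows from the first part. \qed

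\section{Examples}

\begin{exemplo}
Let $\Omega=E+B(0,r)$, where $E$ is any compact convex set. This domain is $(r,1)$-thick. So \eqref{eq} has exactly one solution for $p\le c_N$ and $\omega\ge\omega_r$, whatever the size and shape of $E$. For $N=3$, the condition on the frequency is $\omega\ge\pi^2/r^2$.
\end{exemplo}

\begin{exemplo}
Consider a waveguide $\Omega=\Sigma\times(0,\ell)\subset\R^3$. Here $\Sigma$ is any bounded convex planar domain, with inradius $r$ and diameter $d$, and $\ell\ge2r$. Then $\Omega$ is $(r,1+d/r)$-thick. Uniqueness holds for $p\le c_3r/(r+d)$ and $\omega\ge\pi^2/r^2$, for every length $\ell$. In particular, no length allows a second positive solution made of several peaks along the guide.
\end{exemplo}

\section{Further comments}

Identity \eqref{key} holds for any two positive solutions, for every subcritical $p$ and every $\omega>0$. When $p\le1$, which covers the whole subcritical range for $N\ge4$ and the cubic case for $N=3$, its only positive term is
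\[
\frac{2-p(N-2)}{p}\,[\sigma]^2 .
\]
The quantity $\sigma$ is a local length scale of the solution, so this term measures a mismatch between two scales. We have absorbed it using the frequency, and this is the only role of hypothesis \eqref{amp}. By the proof of theorem \ref{main}, it would be enough to know that $\sigma_1=\sigma_2$ near the minimum set of $\Phi$, or to control the term in some other way there. This would extend uniqueness to all $\omega>0$ and all subcritical $p\le1$. We have not been able to do so.

\end{document}
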